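\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{\bf Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fd}{\mathbb{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\I}{\mathcal{I}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\su}{sum}

\title{Matroid invariants and counting homomorphisms\\ over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
A weight function on a finite vector space $A$ over $\fd_q$ assigns to every list of vectors over $\fd_q$ a weighted count of linear maps to $A$. For lists that come from graphs this counts homomorphisms to a Cayley graph, and for the Hamming weight it is an evaluation of the Tutte polynomial. De la Harpe and Jaeger asked which homomorphism counts depend only on the cycle matroid of a graph, and Goodall, Regts and Vena gave the answer. We solve the corresponding problem for representable matroids over every finite field. For $q\geq 5$ the only such counts are joint Hamming weight enumerators, which is a converse to Greene's theorem.

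We also characterize these counts by their connection matrices. It follows that for $q\geq 5$ every invariant of $\fd_q$-representable matroids that is multiplicative and either reflection positive or of exponential connection rank is given by a multiple Tutte expansion, and so extends to all matroids. Finally, we show that the homomorphism counts to Johnson and Grassmann graphs, whose extension to matroids was left open by de la Harpe and Jaeger, have no extension of either known kind.

\noindent \textbf{Keywords.} graph homomorphism, matroid invariant, Tutte polynomial, weight enumerator, connection matrix

\noindent \textbf{M.S.C [2020]} Primary 05B35, 05C31, 05C60; Secondary 20B15, 94B05, 05E30
\end{abstract}

\section{Introduction}

\subsection{Cycle matroid invariants and their extensions}
All graphs are finite, with loops and multiple edges allowed, and our matroid terminology is that of~\cite{O11}. An \emph{edge-weighted graph} $G$ is given by a symmetric complex matrix $B$ indexed by $V(G)$. For a graph $F$ with $c(F)$ components we write
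\[
\hom(F,G)=\sum_{\phi:V(F)\to V(G)}\ \prod_{uv\in E(F)}B_{\phi(u),\phi(v)},\qquad h(F,G)=\frac{\hom(F,G)}{|V(G)|^{c(F)}}.
\]
De la Harpe and Jaeger~\cite{dlHJ95} asked for which $G$ the value $h(F,G)$ is determined by the cycle matroid of $F$. Goodall, Regts and Vena~\cite{GRV16} proved that this happens precisely when any two vertices of $G$ are interchanged by an automorphism.

Both papers raise the further question of which matroid invariant lies behind such a parameter. For a complete graph it is the characteristic polynomial, and for a Cayley graph on an abelian group it is a count of tensions. The case of generalized Johnson and Grassmann graphs is left open. Some regularity has to be demanded of an extension, since one could always assign the value zero to non-graphic matroids. The two examples suggest two forms for it: an expansion in terms of ranks of subsets, or a state sum over a representation of the matroid.

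In this paper we determine which state sums over a finite field are matroid invariants, we give an intrinsic description of state sums, and we show that neither form is available for Johnson and Grassmann graphs.

\subsection{The question of de la Harpe and Jaeger over a finite field}
Let $R$ be a commutative ring with identity. A \emph{configuration} over $R$ is a pair $X=(V,(v_e)_{e\in E})$ consisting of a finitely presented $R$-module and a finite list of its elements; these are the realizations of matroids over a ring in~\cite{FM16}. For a finite $R$-module $A$ and a function $w:A\to\C$ we define
\[
Z_{A,w}(X)=\sum_{\phi\in\Hom(V,A)}\ \prod_{e\in E}w(\phi(v_e)).
\]
An oriented graph $F$ gives a configuration $X(F)$, in which $V$ is free on $V(F)$ and an edge $uv$ is represented by $u-v$. If $w(-x)=w(x)$ for all $x$, then $Z_{A,w}(X(F))=\hom(F,\Cay(A,w))$, where $\Cay(A,w)$ is the graph on $A$ with edge weights $w(x-y)$.

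When $R=\fd_q$, a configuration represents a matroid $M(X)$ on $E$, whose rank function we denote by $r$. We put
\[
h_{A,w}(X)=\frac{Z_{A,w}(X)}{|A|^{\dim V-r(E)}}.
\]
This is the weight enumerator, with respect to $w$, of the linear code defined by $X$ with coefficients extended to $A$. We call $h_{A,w}$ a \emph{matroid invariant} if its value on $X$ depends only on $M(X)$.

\begin{example}\label{ex:Hamming}
Given a decomposition $A=A_1\oplus\cdots\oplus A_d$ into subspaces, the \emph{support} of $x\in A$ is $\{i: x_i\neq 0\}$. Say that $w$ is of \emph{Hamming type} if, for some decomposition, $w(x)$ depends only on the support of $x$. Then $w(x)=\sum_{I\subseteq[d]}c_I\prod_{i\in I}[x_i=0]$ for suitable $c_I\in\C$, where $[d]=\{1,\dots,d\}$ and a condition in square brackets stands for its indicator. Expanding the product over $E$ gives, with $n_i=|A_i|$,
\begin{equation}\label{eq:Tutte}
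h_{A,w}(X)=\sum_{E_1,\dots,E_d\subseteq E}\ \prod_{e\in E}c_{\{i:\,e\in E_i\}}\ \prod_{i=1}^d n_i^{\,r(E)-r(E_i)}.
\end{equation}
The right-hand side makes sense for every matroid. For $d=1$ it is, suitably scaled, an evaluation of the Tutte polynomial.
\end{example}

For $d=1$ this is the content of the critical theorem of Crapo and Rota~\cite{CR70} and of Greene's theorem~\cite{G76}. Many generalizations show that further enumerators of a code are determined by its matroid; see~\cite{Br05,JRV16}, and see~\cite{MOSS19} for Tutte polynomials that sum over several subsets. Our main result goes in the other direction.

\begin{theorem}\label{thm:main}
Let $A$ be a finite vector space over $\fd_q$ and let $w:A\to\C$. Then $h_{A,w}$ is a matroid invariant if and only if $w(\gamma x)=w(x)$ for all $\gamma\in\fd_q^*$ and $x\in A$, and one of the following holds:
\begin{itemize}
\item[(i)] $q\in\{2,3\}$;
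\item[(ii)] $q=4$, and every $x\in A$ is fixed by some conjugate-linear bijection of $A$ that preserves $w$;
\item[(iii)] $q\geq 5$, and $w$ is of Hamming type.
\end{itemize}
\end{theorem}

The substance of the theorem is the necessity of (iii). Its proof uses a result of Li~\cite{Li03} that depends on the classification of finite simple groups.

\subsection{Which homomorphism counts extend}
A \emph{$k$-marked configuration} is a configuration together with a linear map $\mu:R^k\to V$. The product $X_1\cdot X_2$ of two of them has module
\[
(V_1\oplus V_2)/\{(\mu_1(u),-\mu_2(u)):u\in R^k\},
\]
the concatenated list, and the common marking. For graphs this is the identification of equally marked vertices, and for $k=0$ it is the direct sum.

Let $f$ be a complex-valued isomorphism invariant of configurations. It is \emph{multiplicative} if $f(X_1\oplus X_2)=f(X_1)f(X_2)$ and $f(0,\emptyset)=1$. Its $k$th \emph{connection matrix} is indexed by $k$-marked configurations and has entries $f(X_1\cdot X_2)$, the marking being ignored. We say that $f$ has \emph{exponential rank} if, for some $c$, the $k$th matrix has rank at most $c^k$ for all $k$. We say that $f$ is \emph{reflection positive} if all these matrices are real and positive semidefinite.

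For graph parameters, such conditions characterize homomorphism counts, by theorems of Freedman, Lov\'asz and Schrijver~\cite{FLS07} and of Schrijver~\cite{S09,S13}. A general result for categories is given in~\cite{LS09}. Adapting the ideas of these papers, we obtain the following.

\begin{theorem}\label{thm:rank}
Let $f$ be a multiplicative invariant of configurations over $R$. Then $f$ has exponential rank if and only if $f=Z_{A,w}$ for a finite $R$-module $A$ and some $w:A\to\C$. It is reflection positive if and only if this holds with $w$ real.
\end{theorem}

Theorems~\ref{thm:main} and~\ref{thm:rank} together single out the expansions~\eqref{eq:Tutte}, with no recurrence or formula assumed.

\begin{corollary}\label{cor:Tutte}
Let $q\geq5$, let $g$ be an invariant of $\fd_q$-representable matroids, and let $n\neq0$. Suppose that $X\mapsto n^{\dim V-r(E)}g(M(X))$ is multiplicative, and that it has exponential rank or is reflection positive. Then $g$ is given by the right-hand side of~\eqref{eq:Tutte}, where the $n_i$ are powers of $q$ with product $n$.
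\end{corollary}

Say that $\hom(\,\cdot\,,G)$ \emph{extends over $R$} if there is a multiplicative invariant $f$ of exponential rank with $f(X(F))=\hom(F,G)$ for every oriented graph $F$.

\begin{corollary}\label{cor:extend}
The parameter $\hom(\,\cdot\,,G)$ extends over $R$ if and only if $G\cong\Cay(A,w)$ for a finite $R$-module $A$. In particular, it extends over $\Z$ if and only if $G$ is a weighted Cayley graph on an abelian group.
\end{corollary}

Thus the tension counts discussed at the end of~\cite{GRV16} are the only extensions of this kind. Over $\fd_q$, Theorem~\ref{thm:main} tells us which of them are matroid invariants.

We turn to the examples of de la Harpe and Jaeger. A graph parameter $f$ has a \emph{rank expansion of order $d$} if for each finite set $E$ there is a function $\Phi$ such that
\[
f(F)=\sum_{E_1,\dots,E_d\subseteq E}\Phi\bigl(E_1,\dots,E_d;\,r(E_1),\dots,r(E_d)\bigr)
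\]
for all graphs $F$ with edge set $E$, where $r$ is the rank function of the cycle matroid. No condition is placed on $\Phi$. Evaluations and coefficients of the Tutte polynomial have order $2$, and~\eqref{eq:Tutte} has order $d+1$.

Fix $k\geq2$ and real numbers $\beta_0,\dots,\beta_k$. The \emph{generalized Johnson graphs} have the $k$-subsets of $[n]$ as vertices and edge weights $\beta_{|x\cap y|}$. The \emph{generalized Grassmann graphs} have the $k$-dimensional subspaces of $\fd_q^n$ as vertices and edge weights $\beta_{\dim(x\cap y)}$. The ordinary graphs $J(n,k)$ and $J_q(n,k)$ arise when $\beta_{k-1}=1$ and all other weights vanish. If $\beta_0=\dots=\beta_{k-1}$ we are back with the Tutte polynomial.

\begin{theorem}\label{thm:Johnson}
\begin{itemize}
\item[(i)] Let $(G_n)$ be a sequence of generalized Johnson or Grassmann graphs in which $\beta_0,\dots,\beta_{k-1}$ are not all equal. For every $d$, if $n$ is large enough then $h(\,\cdot\,,G_n)$ has no rank expansion of order $d$.
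\item[(ii)] Let $G$ be $J(n,k)$ or $J_q(n,k)$, with $2\leq k\leq n-2$ and $G\neq J(4,2)$, and let $N=|V(G)|$. There is no edge-weighted graph $G^*$ such that
\begin{equation}\label{eq:dual}
\hom(F,G^*)=N^{|V(F)|}\,h(F^*,G)
\end{equation}
for all connected plane graphs $F$, where $F^*$ is the dual of $F$.
\end{itemize}
\end{theorem}

Part (ii) is an obstruction that appears already for cographic matroids. Let $g$ be an invariant of regular matroids that extends $h(\,\cdot\,,G)$, and consider the graph parameter $F\mapsto N^{|V(F)|}g(M^*(F))$, where $M^*(F)$ is the dual of the cycle matroid. When $g$ counts weighted tensions in an abelian group, this parameter is again a homomorphism count, by the Fourier transform. For the graphs in (ii) it never is, however $g$ is chosen. By the main theorem of~\cite{S13}, its connection matrices then cannot have exponentially bounded rank.

We begin with an analogue for configurations of the graph algebras of~\cite{FLS07}.

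\section{Configuration algebras}
Let $\X_k$ be the commutative monoid of isomorphism classes of $k$-marked configurations. Its identity is $R^k$ with the empty list and the identity marking. Given a multiplicative invariant $f$, extend it linearly to the monoid algebra $\C\X_k$ and set
\[
\I_k=\{x\in\C\X_k: f(x\cdot Y)=0\text{ for all }Y\in\X_k\},\qquad \Q_k=\C\X_k/\I_k .
\]
The set $\I_k$ is an ideal, and $\dim\Q_k$ is the rank of the $k$th connection matrix. Taking $Y$ to be the zero module shows that $1\notin\I_k$.

Let $\lambda:R^k\to R^l$ be linear. Composing a marking with $\lambda$ defines a map $\lambda^*:\X_l\to\X_k$. Taking the pushout of a marking along $\lambda$ defines a monoid homomorphism $\lambda_*:\X_k\to\X_l$. They satisfy
\begin{equation}\label{eq:proj}
\lambda^*(\lambda_*X\cdot Y)=X\cdot\lambda^*Y .
\end{equation}
Hence both induce maps between $\Q_k$ and $\Q_l$.

For $u\in R^k$, let $\delta_u\in\X_k$ be $R^k/Ru$ with the empty list, and let $\omega_u\in\X_k$ be $R^k$ with the one-element list $(u)$, each with its natural marking. Each $\delta_u$ is idempotent, $\lambda_*\delta_u=\delta_{\lambda u}$ and $\lambda_*\omega_u=\omega_{\lambda u}$. Writing $b_1,\dots,b_k$ for the standard basis of $R^k$, we define the idempotent
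\[
\iota_k=\prod_{1\le i<j\le k}(1-\delta_{b_i-b_j}).
\]

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
The $k$th connection matrix of $Z_{A,w}$ has the form $DD^T$. Here the entry of $D$ in row $X$ and column $\psi\in\Hom(R^k,A)$ is the part of the sum $Z_{A,w}(X)$ coming from the maps $\phi$ with $\phi\mu=\psi$. So the rank is at most $|A|^k$, and the matrix is positive semidefinite if $w$ is real.

For the converse we first show that, under either hypothesis, $\iota_k=0$ in $\Q_k$ for some $k$. Suppose that $f$ has exponential rank and that no $\iota_k$ vanishes. For a partition of $[k]$ with $l$ blocks, form the product of the $\delta_{b_i-b_j}$ over pairs within a block and of the $1-\delta_{b_i-b_j}$ over all other pairs. The map $R^k\to R^l$ that collapses the blocks sends this idempotent to $\iota_l$, so it is nonzero. Different partitions give orthogonal idempotents. Thus $\dim\Q_k$ is at least the $k$th Bell number, which is a contradiction.

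Suppose instead that $f$ is reflection positive, and let $t=f(R,\emptyset)$. Expanding $\iota_k$ gives the chromatic polynomial of $K_k$, so
\[
t(t-1)\cdots(t-k+1)=f(\iota_k)=f(\iota_k^2)\geq0
\]
for all $k$. Hence $t$ is a nonnegative integer. For $k>t$ the Cauchy--Schwarz inequality gives $\iota_k\in\I_k$.

Since $\iota_1=1$, we can now choose $n\ge1$ with $\iota_n\neq0$ in $\Q_n$ and $\iota_{n+1}=0$ in $\Q_{n+1}$. Dividing by a maximal ideal that contains $1-\iota_n$, we obtain a homomorphism $\chi$ from $\Q_n$ to a field containing $\C$, with $\chi(\iota_n)=1$. The set $L=\{u\in R^n:\chi(\delta_u)=1\}$ is a submodule, because $\delta_u\delta_v=\delta_u\delta_v\delta_{au+a'v}$ for $a,a'\in R$. Put $A=R^n/L$.

The classes of $b_1,\dots,b_n$ in $A$ are distinct, as $\chi(\iota_n)=1$. They also exhaust $A$. Indeed, for $u\in R^n$ the map that fixes $b_1,\dots,b_n$ and sends $b_{n+1}$ to $u$ takes $\iota_{n+1}$ to $\iota_n\prod_i(1-\delta_{u-b_i})$, so $\chi(\delta_{u-b_i})=1$ for some $i$. Define $w(u+L)=\chi(\omega_u)$. This is unambiguous because $\delta_{u-v}\omega_u=\delta_{u-v}\omega_v$.

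Let $X$ be a configuration. Present its module as $R^k/\langle u_1,\dots,u_s\rangle$, lift its list to vectors $v_e\in R^k$, and put $x=\prod_i\delta_{u_i}\prod_e\omega_{v_e}\in\X_k$. Let $\lambda:R^n\to R^{n+k}$ be the inclusion of the first $n$ coordinates, and let $y\in\X_{n+k}$ be the image of $x$ under the inclusion of the last $k$. By multiplicativity, $\lambda^*y=f(X)\cdot1$ in $\Q_n$.

For $j\in[k]$, the product of $\lambda_*\iota_n$ with $\prod_{i\le n}(1-\delta_{b_{n+j}-b_i})$ is an image of $\iota_{n+1}$, and so is zero. The product of $\lambda_*\iota_n$ with any two of the $\delta_{b_{n+j}-b_i}$, $i\in[n]$, is zero as well. Therefore
\[
\lambda_*\iota_n=\lambda_*\iota_n\prod_{j=1}^k\sum_{i=1}^n\delta_{b_{n+j}-b_i}\quad\text{in }\Q_{n+k}.
\]
Multiply by $y$ and apply $\lambda^*$. By~\eqref{eq:proj} we obtain
\[
f(X)\,\iota_n=\iota_n\sum_\phi\phi_*x,
\]
where $\phi$ runs over the linear maps $R^k\to R^n$ that send basis vectors to basis vectors. These correspond bijectively to $\Hom(R^k,A)$. Applying $\chi$ yields
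\[
f(X)=\sum_\phi\prod_i[\phi(u_i)\in L]\prod_e w(\phi(v_e)+L)=Z_{A,w}(X).
\]

The power sums $\sum_{a\in A}w(a)^j$ are values of $f$, so the $w(a)$ are algebraic over $\C$ and hence complex. If $f$ is reflection positive, the power sums are real, so the multiset of values of $w$ is closed under conjugation. Moreover $\sum_a P(w(a))^2=f(P(\omega_1)^2)\geq0$ for every real polynomial $P$. If some value were not real, we could choose $P$ equal to $\pm\sqrt{-1}$ at this value and its conjugate and zero at all the others. So $w$ is real.
\end{proof}

We shall use several times a consequence of polynomial interpolation, which we call the \emph{moment principle}: two finite multisets of points in $\C^m$ are equal if each monomial has the same sum over both.

\begin{proof}[Proof of Corollary~\ref{cor:extend}]
If $G\cong\Cay(A,w)$, then $Z_{A,w}$ is an extension. Conversely, by Theorem~\ref{thm:rank} any extension is some $Z_{A,w}$. The one-vertex graph shows that $|A|=|V(G)|$; call this number $n$. Take oriented graphs $F$ on $[n]$ and apply M\"obius inversion over identifications of vertices. The equality $Z_{A,w}(X(F))=\hom(F,G)$ then remains true with both sums restricted to bijections. By the moment principle, the matrix $(w(x-y))_{x,y\in A}$ is obtained from $B$ by relabelling rows and columns simultaneously.
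\end{proof}

The same principle turns two representations of one matroid into a symmetry of $w$. From now on $R=\fd_q$.

\begin{lemma}\label{lem:match}
Suppose that $h_{A,w}$ is a matroid invariant. Let $(v_e)_{e\in E}$ and $(v'_e)_{e\in E}$ be lists in $V$ with the same rank function on subsets of $E$. Then for each $\phi\in\Hom(V,A)$ there is $\phi'\in\Hom(V,A)$ such that, for all $e\in E$,
\[
w(\phi'(v'_e))=w(\phi(v_e))\qquad\text{and}\qquad \phi'(v'_e)=0\iff\phi(v_e)=0 .
\]
\end{lemma}
\begin{proof}
Let $S\subseteq E$ and let $m_e$ be nonnegative integers. On the configuration consisting of $V/\langle v_s:s\in S\rangle$ and $m_e$ copies of each $v_e$, the value of $Z_{A,w}$ is
\[
\sum_{\phi\in\Hom(V,A)}\ \prod_{s\in S}[\phi(v_s)=0]\prod_{e\in E}w(\phi(v_e))^{m_e}.
\]
The matroid and the dimension of this configuration are unchanged when $(v_e)$ is replaced by $(v'_e)$, and so is the sum. Now apply the moment principle to the points $\bigl([\phi(v_e)=0],\,w(\phi(v_e))\bigr)_{e\in E}$, indexed by $\phi$.
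\end{proof}

The next lemma uses the well-known fact that a Dowling geometry~\cite{D73} is unchanged when all its group labels are inverted.

\begin{lemma}\label{lem:sigma}
Suppose that $h_{A,w}$ is a matroid invariant. Then $w(\gamma x)=w(x)$ for all $\gamma\in\fd_q^*$ and $x\in A$. Moreover, $\Cay(A,w)$ has an automorphism $\sigma$ such that
\begin{equation}\label{eq:sigma}
\sigma(\gamma x)=\gamma^{-1}\sigma(x)\qquad\text{for all }\gamma\in\fd_q^*,\ x\in A .
\end{equation}
\end{lemma}
\begin{proof}
The first statement is Lemma~\ref{lem:match} for the lists $(1,\gamma)$ and $(1,1)$ in $V=\fd_q$.

For the second, let $V$ have a basis $(b_x)_{x\in A}$. For $e=(x,y,\gamma)\in A\times A\times\fd_q^*$ put $v_e=b_x-\gamma b_y$ and $v'_e=b_x-\gamma^{-1}b_y$. The annihilator of $\{v_e:e\in S\}$ consists of the vectors $z\in\fd_q^A$ with $z_x=\gamma z_y$ for all $(x,y,\gamma)\in S$. Inverting every nonzero coordinate maps it bijectively onto the annihilator of $\{v'_e:e\in S\}$. So the two lists have the same rank function.

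Apply Lemma~\ref{lem:match} with $\phi(b_x)=x$, and set $\sigma(x)=\phi'(b_x)$. Then $x=\gamma y$ if and only if $\sigma(x)=\gamma^{-1}\sigma(y)$. This gives~\eqref{eq:sigma} and, with $\gamma=1$, shows that $\sigma$ is a bijection. The case $\gamma=1$ also gives $w(\sigma(x)-\sigma(y))=w(x-y)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
We first study the permutation groups produced by Lemma~\ref{lem:sigma}. Let $p$ be the characteristic of $\fd_q$. For a vector space $A$, let $D(A)$ be the group of maps $x\mapsto\gamma x+a$ with $\gamma\in\fd_q^*$ and $a\in A$. We refer to the maps $x\mapsto\gamma x$ as \emph{scalars}. For any permutation group on $A$ containing $D(A)$, a block through $0$ is a subspace, and its block system consists of its cosets. If $q>2$, a permutation satisfying~\eqref{eq:sigma} fixes $0$.

The following is the elementary abelian case of Li's classification of primitive groups with a regular abelian subgroup.

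\begin{theorem}[Li {\cite[Theorem 1.1]{Li03}}]\label{thm:Li}
Let $P$ be a primitive permutation group on a finite elementary abelian $p$-group $U$ that contains the translations. Then either $P$ has a regular elementary abelian normal subgroup, or the following holds. There is a decomposition $U=U_1\oplus\cdots\oplus U_l$ into subgroups of equal order $m$, with respect to which $P\leq\Sym(m)\wr\Sym(l)$ in product action. The group $P$ has a unique minimal normal subgroup $S_1\times\cdots\times S_l$, where $S_i\leq\Sym(U_i)$ is non-abelian simple, and $S_i=\Alt(U_i)$ unless $m=p$.
\end{theorem}

\begin{lemma}\label{lem:primitive}
Let $q\geq5$, let $U\ne0$ be a finite vector space over $\fd_q$, and let $P$ be a primitive group on $U$ that contains $D(U)$ and an element $\sigma$ satisfying~\eqref{eq:sigma}. Then the second alternative of Theorem~\ref{thm:Li} holds, each $U_i$ is a subspace, and $S_i=\Alt(U_i)$.
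\end{lemma}
\begin{proof}
Suppose that $P$ has a regular elementary abelian normal subgroup $T$. Conjugation by scalars makes $T$ a module over the group ring $\fd_p[\fd_q^*]$. We claim that $T$ has a filtration whose factors are isomorphic to $\fd_q$-vector spaces with their natural scalar action.

Let $U'$ be a maximal proper block through $0$ for the group $TD(U)$, which then acts primitively on $U/U'$. Together, $T$ and the translations induce a nontrivial normal $p$-subgroup of this primitive group. Its centre is abelian and transitive, hence self-centralizing, so the $p$-subgroup is regular. Thus $T$ acts on $U/U'$ as the full group of translations, and $T/T'\cong U/U'$ as modules, where $T'$ is the stabilizer of the set $U'$ in $T$. The group $T'$ is regular on $U'$ and is normalized by $D(U')$. Repeating the argument with $T'$ and $U'$ proves the claim.

Let $\gamma\in\fd_q\setminus\{0,-1\}$, and write $\langle\gamma\rangle$ for the corresponding element of the group ring. By the claim, $\langle1+\gamma\rangle-\langle1\rangle-\langle\gamma\rangle$ acts nilpotently on $T$. Conjugation by $\sigma$ is an automorphism of $T$ that interchanges the actions of each scalar and its inverse. So $\langle(1+\gamma)^{-1}\rangle-\langle1\rangle-\langle\gamma^{-1}\rangle$ also acts nilpotently on $T$, and hence on $U/U'$. This forces $(1+\gamma)^{-1}=1+\gamma^{-1}$, that is, $\gamma^2+\gamma+1=0$. But there are $q-2\geq3$ choices for $\gamma$. So the second alternative holds.

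The scalars fix $0$ and respect the product structure, so they permute the $U_i$. Let $0\neq x\in U_i$ and $\gamma\in\fd_q^*$. Both $\gamma x$ and $x+\gamma x$ lie in $U_1\cup\dots\cup U_l$, which is possible only if $\gamma x\in U_i$. Hence $U_i$ is a subspace.

Finally, if $m=p$ then $q=p$, and $D(U)$ induces $\mathrm{AGL}(1,p)$ on $U_i$. This soluble group normalizes $S_i$, and it is maximal in $\Sym(p)$ for $p\geq5$ by~\cite{LPS87}. So $S_i$ is normal in $\Sym(p)$, and $S_i=\Alt(p)$.
\end{proof}

To pass to imprimitive groups we examine how the alternating groups acting on different blocks are linked. Arguments of this kind are familiar from the study of circulant graphs; see~\cite{DM05}. We use Scott's lemma~\cite{Sc80}, which says that a subdirect product of non-abelian simple groups is a direct product of full diagonal subgroups, one for each class of a partition of the factors.

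\begin{lemma}\label{lem:orbits}
Let $q\geq5$, and let $H$ be a permutation group on a finite vector space $A$ over $\fd_q$ that contains $D(A)$ and an element $\sigma$ satisfying~\eqref{eq:sigma}. Let $K$ be the normal closure of the scalars in the stabilizer $H_0$. Then $A$ has a decomposition into subspaces such that vectors with the same support lie in the same $K$-orbit.
\end{lemma}
\begin{proof}
We use induction on $\dim A$, the case $A=0$ being trivial. Let $U$ be a minimal nonzero block of $H$ through $0$, possibly $A$ itself. The stabilizer of $U$ induces a primitive group $P$ on $U$, to which Lemma~\ref{lem:primitive} applies. We obtain $U=U_1\oplus\cdots\oplus U_l$ with $|U_i|=m\geq5$. Being a prime power, $m$ is not $6$.

For a coset $\Delta$ of $U$, let $\Delta_i$ be the set of the $m$ cosets of $\bigoplus_{j\ne i}U_j$ in $\Delta$. We call $\Delta_i$ a \emph{coordinate} of \emph{index} $i$, and identify $\Delta$ with $\Delta_1\times\dots\times\Delta_l$. The group $H$ permutes the coordinates, and $D(A)$ preserves their indices.

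\smallskip
\emph{Step 1: a product of alternating groups.} Let $N_0$ be the kernel of the action of $H$ on the set of all coordinates. It contains the translations by $U$, so it induces a nontrivial normal subgroup of $P$. Hence on each coset $\Delta$ it induces a group between $\prod_i\Alt(\Delta_i)$ and $\prod_i\Sym(\Delta_i)$. Its commutator subgroup $N$ is normal in $H$ and is a subdirect product of the groups $\Alt(\Delta_i)$.

By Scott's lemma, $N$ is a direct product of copies of $\Alt(m)$, which we call \emph{factors}, and on each coordinate exactly one factor acts nontrivially. We say that this factor \emph{moves} the coordinate. Since $m\neq6$, the actions of a factor on the coordinates that it moves are equivalent.

All coordinates moved by a factor $T$ have the same index. For suppose that $T$ moves $\Delta_i$ and $\Delta'_j$. Translation by a nonzero element of $U_i$ belongs to $N_0$, and so normalizes $T$. It acts nontrivially on $\Delta_i$, so it does not centralize $T$. It must therefore act nontrivially on $\Delta'_j$, which gives $j=i$.

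\smallskip
\emph{Step 2: two families of subspaces.} Let $T_i$ be the factor moving the coordinate of index $i$ in the coset $U$. Let $L_i$ be the union of the cosets on which $T_i$ acts nontrivially, and put
\[
W_i=\{y\in A:(T_i)_y=(T_i)_0\}\subseteq L_i .
\]
In each coset $\Delta\subseteq L_i$, the set $W_i$ consists of the points that have one particular value in $\Delta_i$.

The group $H_0$ permutes the $l$ coordinates of the coset $U$. The scalars fix each of them, and therefore so does $K$. Thus $K$ normalizes $T_i$ and preserves $L_i$ and $W_i$. Translation by $a\in L_i$ also normalizes $T_i$, so it preserves $L_i$, and it preserves $W_i$ if $a\in W_i$. It follows that $L_i$ and $W_i$ are $K$-invariant subspaces, with
\[
U\subseteq L_i=W_i\oplus U_i\qquad\text{and}\qquad U_j\subseteq W_i\quad(j\neq i).
\]

\smallskip
\emph{Step 3: orbits within a coset.} We show that
\begin{equation}\label{eq:coset}
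\parbox{0.8\textwidth}{if $y'\in y+U$, and $y,y'$ belong to exactly the same subspaces among $W_1,\dots,W_l$, then $y'\in Ky$.}
\end{equation}
Let $T$ be a factor other than $T_1,\dots,T_l$. It is the conjugate of some $T_i$ by translation by a vector $a\notin L_i$. So it acts nontrivially on precisely the cosets in $a+L_i$, and $T\leq H_0$. For a scalar $\gamma\neq1$ we have $\gamma a+L_i\neq a+L_i$, so $\gamma T\gamma^{-1}$ is a different factor, which commutes with $T$. For $t,t'\in T$ the element $t\cdot\gamma t^{-1}\gamma^{-1}$ lies in $K$. Hence so does its commutator with $t'$, which is the commutator of $t$ and $t'$. As $T$ is perfect, $T\leq K$.

Next, $K\cap(T_i)_0$ is a normal subgroup of $(T_i)_0\cong\Alt(U_i\setminus\{0\})$. It contains the commutators of $(T_i)_0$ with the scalars. These are not all trivial, since $\Alt(m-1)$ has trivial centralizer in $\Sym(m-1)$. As $\Alt(m-1)$ is primitive, $K\cap(T_i)_0$ is transitive on $U_i\setminus\{0\}$. So in each coset $\Delta\subseteq L_i$ it is transitive on the $m-1$ values of $\Delta_i$ that do not correspond to $W_i$.

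We can now change $y$ into $y'$ one coordinate at a time. If $y\notin L_i$, we use the factor that moves $(y+U)_i$. If $y\in L_i\setminus W_i$, we use $K\cap(T_i)_0$. If $y\in W_i$, the $i$th coordinates already agree. This proves~\eqref{eq:coset}.

\smallskip
\emph{Step 4: the decomposition.} The group induced by $H$ on $A/U$ satisfies the hypotheses of the lemma. Its stabilizer of $0$ is the image of $H_0$, so the normal closure of the scalars in that stabilizer is the image of $K$. Take the decomposition of $A/U$ provided by induction.

Choose linear maps $\rho_i:A\to U_i$ that are the identity on $U_i$ and vanish on $W_i$. Then $\bigcap_i\ker\rho_i$ is a complement to $U$. Transferring the decomposition of $A/U$ to this complement, we obtain
\[
A=U_1\oplus\cdots\oplus U_l\oplus A_1\oplus\cdots\oplus A_d .
\]
The component of $y$ in $U_i$ is $\rho_i(y)$, and $y\in W_i$ if and only if $y\in L_i$ and $\rho_i(y)=0$.

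Let $y$ and $y'$ have the same support. By induction there is $g\in K$ with $gy\in y'+U$. Since $L_i$ is $K$-invariant and contains $U$, we have $y\in L_i$ if and only if $y'\in L_i$. Consequently
\[
y'\in W_i\iff y\in W_i\iff gy\in W_i .
\]
By~\eqref{eq:coset}, $y'$ lies in the $K$-orbit of $gy$, and hence in that of $y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Invariance of $w$ under scalars is necessary by Lemma~\ref{lem:sigma}, and we assume it from now on. We may also assume that $A\neq0$.

Let $q\geq5$. If $w$ is of Hamming type, then $h_{A,w}$ is a matroid invariant by~\eqref{eq:Tutte}. Conversely, if $h_{A,w}$ is a matroid invariant, then by Lemma~\ref{lem:sigma} the automorphism group $H$ of $\Cay(A,w)$ satisfies the hypotheses of Lemma~\ref{lem:orbits}. Since $w$ is constant on the orbits of $H_0$, it is of Hamming type.

Let $q\in\{2,3\}$. Any two spanning lists that represent the same matroid differ by a linear isomorphism and a scaling of the vectors~\cite[Sections 6.6 and 14.6]{O11}. Neither operation changes $h_{A,w}$.

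Let $q=4$, and suppose that $h_{A,w}$ is a matroid invariant. Given $0\neq x\in A$, let $\tau$ be coordinatewise conjugation with respect to a basis containing $x$. In $V=(A\oplus A)/\langle(x,-x)\rangle$ consider the list of all $(a,0)$ and all $(0,a)$, for $a\in A$. Form a second list by replacing each $(0,a)$ with $(0,\tau a)$. In the first list, the sublist given by $E_1,E_2\subseteq A$ has rank
\[
\dim\langle E_1\rangle+\dim\langle E_2\rangle-[x\in\langle E_1\rangle\cap\langle E_2\rangle],
\]
and replacing $E_2$ by $\tau E_2$ does not alter this number. Apply Lemma~\ref{lem:match} with $\phi(a,a')=a+a'$. The maps $\sigma_1(a)=\phi'(a,0)$ and $\sigma_2(a)=\phi'(0,\tau a)$ are bijections that preserve $w$ and agree at $x$. The first is linear and the second is conjugate-linear. So $\sigma_1^{-1}\sigma_2$ is the map required in (ii), and it also serves for the zero vector.

Conversely, assume (ii). Let $\Gamma$ be the group of linear bijections preserving $w$, and let $\tau$ be a conjugate-linear bijection preserving $w$. By (ii), $\tau$ preserves every $\Gamma$-orbit. We prove by induction on $|E|$ that, for all $\Gamma$-invariant functions $w_e$ and all spanning lists, the sum
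\begin{equation}\label{eq:multi}
\sum_{\phi\in\Hom(V,A)}\prod_{e\in E}w_e(\phi(v_e))
\end{equation}
depends only on the functions $w_e$ and the matroid $M$ on $E$. If $M$ is disconnected, the sum factorizes. If $M$ is $3$-connected, then by Kahn's theorem~\cite{K88} its representation over $\fd_4$ is unique up to linear isomorphism, scaling and conjugation. The sum is unchanged by these operations, because each $w_e$ is invariant under the scalars and under $\tau$.

Otherwise $E$ has a partition into sets $E_1,E_2$, each of size at least $2$, whose spans $V_1,V_2$ meet in a line $\langle z\rangle$. The matroids represented by $E_1\cup\{z\}$ and $E_2\cup\{z\}$ are determined by $M$, and both have fewer elements than $M$. The function
\[
w_z(a)=\sum_{\substack{\phi\in\Hom(V_2,A)\\ \phi(z)=a}}\ \prod_{e\in E_2}w_e(\phi(v_e))
\]
is $\Gamma$-invariant. Its sum over a $\Gamma$-orbit is an instance of~\eqref{eq:multi} for $E_2\cup\{z\}$, with $z$ weighted by the indicator of the orbit. By induction, $w_z$ is therefore determined by $M$ and the $w_e$. The sum~\eqref{eq:multi} for $E$ equals that for $E_1\cup\{z\}$ with $z$ weighted by $w_z$, and a second use of induction completes the proof.
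\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Tutte}]
By Theorem~\ref{thm:rank} the given function is some $Z_{A,w}$. Evaluating it on $(\fd_q,\emptyset)$ gives $n=|A|$. So $h_{A,w}(X)=g(M(X))$ is a matroid invariant, and Theorem~\ref{thm:main} and Example~\ref{ex:Hamming} apply.
\end{proof}

\section{Proof of Theorem~\ref{thm:Johnson}}
The first part rests on the following consequence of having a rank expansion.

\begin{lemma}\label{lem:equiv}
Suppose that $G$ has real weights and that $h(\,\cdot\,,G)$ has a rank expansion of order $d$. Then there are $d+1$ equivalence relations on $V(G)$ such that $B_{x,y}$ depends only on which of them contain $(x,y)$.
\end{lemma}
\begin{proof}
Write $V=V(G)$. Let $\Pi$ be the set of all $\pi=(\pi^+,\pi^-)\in V^2\times V^2$ with $B_{\pi^+}\neq B_{\pi^-}$, and let $E=\Pi\times\{1,2\}$. For $\epsilon\in\{+,-\}^E$, let $F_\epsilon$ be the graph on $V$ in which the edge $e=(\pi,j)$ joins the two entries of $\pi^{\epsilon(e)}$. For a graph parameter $f$, put $\partial f=\sum_\epsilon\bigl(\prod_e\epsilon(e)\bigr)f(F_\epsilon)$. Then
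\[
\partial\hom(\,\cdot\,,G)=\sum_{\phi:V\to V}\ \prod_{\pi\in\Pi}\bigl(B_{\phi(\pi^+)}-B_{\phi(\pi^-)}\bigr)^2>0,
\]
since the identity map contributes a positive term.

On graphs with vertex set $V$ and edge set $E$ we have $\hom(F,G)=|V|^{|V|-r(E)}h(F,G)$, so $\hom(\,\cdot\,,G)$ has an expansion of order $d+1$ there. The functions $j\mapsto n^j$, for positive integers $n$, span all functions on a finite range of integers. Hence on these graphs $\hom(\,\cdot\,,G)$ is a linear combination of functions
\[
F\mapsto\prod_{i=0}^d n_i^{|V|-r(E_i)},
\]
with $E_i\subseteq E$ and positive integers $n_i$. For one of them $\partial$ is nonzero.

Now $n_i^{|V|-r(E_i)}$ counts the maps $\psi_i:V\to[n_i]$ that are constant on each edge of $E_i$. So this value of $\partial$ equals
\[
\sum_{\psi_0,\dots,\psi_d}\ \prod_{e=(\pi,j)\in E}\bigl(g_e(\pi^+)-g_e(\pi^-)\bigr),\qquad g_e(x,y)=\prod_{i:\,e\in E_i}[\psi_i(x)=\psi_i(y)].
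\]
Choose $\psi_0,\dots,\psi_d$ giving a nonzero term. For every $\pi\in\Pi$, one of the relations $\psi_i(x)=\psi_i(y)$ then holds for exactly one of $\pi^+$ and $\pi^-$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Johnson}]
(i) Suppose that $h(\,\cdot\,,G_n)$ has an expansion of order $d$. Lemma~\ref{lem:equiv} gives $d+1$ equivalence relations on the $k$-subsets of $[n]$; in the Grassmann case we restrict to coordinate subspaces. Apply the canonical Ramsey theorem of Erd\H{o}s and Rado~\cite{ER50} to these relations in turn. If $n$ is large, we find $a_1<\dots<a_{2k}$ in $[n]$ on whose $k$-subsets each relation has the following form, for some $I\subseteq[k]$: two sets are related if and only if their $i$th smallest elements agree for all $i\in I$.

For $1\leq s\leq k$, the sets $\{a_1,\dots,a_k\}$ and $\{a_{1+s},\dots,a_{k+s}\}$ agree in no position. So they are related by exactly those relations with $I=\emptyset$, whatever $s$ is. They have $k-s$ common elements. Hence $\beta_0=\dots=\beta_{k-1}$, contrary to assumption.

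(ii) Suppose that $G^*$ exists, with matrix $B^*$. We deduce integrality conditions of the kind satisfied by an association scheme that has a formal dual.

Consider the two-terminal networks built from a single edge by series composition $s\cdot t$ and parallel composition $s\circ t$. Writing $\circ$ also for the entrywise product, define matrices $B(s)$ and $C(s)$ to be $B$ and $B^*$ on the single edge, and put
\begin{align*}
B(s\cdot t)&=B(s)B(t), & B(s\circ t)&=B(s)\circ B(t),\\
C(s\cdot t)&=C(s)\circ C(t), & C(s\circ t)&=N^{-1}C(s)C(t).
\end{align*}
Let $s^*$ be obtained from $s$ by interchanging the two operations, and let $\nu$ be its number of internal vertices. The matrix that counts homomorphisms from $s^*$ to $G^*$ with prescribed terminals is $N^\nu C(s)$. The plane dual of $s^*$ is $s$ with its terminals identified, and the plane dual of $s^*$ with its terminals identified is $s$. So~\eqref{eq:dual} gives
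\begin{equation}\label{eq:traces}
\su C(s)=N\tr B(s),\qquad \tr C(s)=\su B(s),
\end{equation}
where $\su$ denotes the sum of the entries. All of this extends to linear combinations of networks.

We use standard facts about the Johnson and Grassmann schemes~\cite[Sections 9.1 and 9.3]{BCN89}, and may assume that $k\leq n/2$. Let $P$ be the projection onto the eigenspace for the second largest eigenvalue of $B$, and let $m$ be its rank. Under our hypotheses this eigenvalue is nonzero. So $P=B(s)$ for a linear combination $s$ of paths. Put $C=C(s)$.

Apply~\eqref{eq:traces} to the series powers of $s$. The sum of the $j$th powers of the entries of $C$ is $Nm$ for every $j\geq1$, so $C$ is a nonzero matrix of zeros and ones. Applying~\eqref{eq:traces} to the parallel powers of $s$ gives, for any vertex $x$,
\[
\tr C^j=\sum_y(NP_{x,y})^j\qquad(j\geq1).
\]
So every nonzero entry of $NP$ is an eigenvalue of $C$, and thus an algebraic integer.

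For $J_q(n,k)$, write $[j]_q=(q^j-1)/(q-1)$. The entry of $NP$ for two subspaces meeting in $0$ is
\[
-\frac{[n-1]_q\,[k]_q}{q^{k-1}\,[n-k]_q}.
\]
The numerator is coprime to $q$ and $k\geq2$, so this is not an integer, a contradiction.

For $J(n,k)$ we have $n\geq5$, $m=n-1$ and
\[
NP_{x,y}=\kappa\Bigl(|x\cap y|-\frac{k^2}{n}\Bigr),\qquad \kappa=\frac{n(n-1)}{k(n-k)} .
\]
So $\kappa$ is an integer. Since $P$ is a primitive idempotent of the scheme, $N(P\circ P)P=aP$ for a number $a$, the Krein parameter. Taking traces and using the third central moment of the hypergeometric distribution, we find
\[
a=\frac1{Nm}\sum_y(NP_{x,y})^3=\frac{\kappa(n-2k)^2}{n(n-2)}=\kappa-4+\frac{2\kappa-4}{n-2}.
\]
The combination $t=N(s\circ s)\cdot s-as$ has $B(t)=0$. By~\eqref{eq:traces} for its series powers, $C(t)=C^2\circ C-aC$ is zero too. So $a$ is an entry of $C^2$, and is an integer. However, $2<\kappa\leq n(n-1)/(2n-4)$, and with $n\geq5$ this gives $0<2\kappa-4<n-2$. Thus $a$ is not an integer, a contradiction.
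\end{proof}

\section{Concluding remarks}
The three cases of Theorem~\ref{thm:main} are different. Over $\fd_2$ every weight is of Hamming type, since a vector is determined by its support in a basis. Over $\fd_3$, distinct weights on the four lines of $\fd_3^2$ give a matroid invariant that is not of Hamming type.

Over $\fd_4$, let $w$ be the indicator of the multiples of vectors of $\fd_2^3$ in $\fd_4^3$. Conjugation preserves the orbits of the group generated by $\mathrm{GL}(3,2)$ and the scalars, so (ii) holds. The support classes of a decomposition of $\fd_4^3$ contain $21$ projective points, or $1,5,15$, or $1,1,1,3,3,3,9$. A union of them with seven points consists of a vertex of the coordinate triangle and two of its sides with their vertices removed, and this is never a Fano plane. So $w$ is not of Hamming type.

For $q\geq5$ the proof tests $h_{A,w}$ only on minors of Dowling geometries, with parallel elements and loops added. A state sum that is independent of the representation on these matroids is therefore independent of it on all matroids. Over an infinite field there are no nonzero finite modules, and Theorem~\ref{thm:rank} leaves only the invariants $X\mapsto c^{|E|}$.

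Two questions are not settled here. Theorem~\ref{thm:Johnson}(i) excludes a rank expansion that is uniform in $n$, but not one whose order depends on $G$. We do not know which individual graphs admit a rank expansion. A natural guess is that they are the graphs on a product $[n_1]\times\dots\times[n_d]$ in which the weight of an edge depends only on the coordinates where its ends differ. Secondly, Corollary~\ref{cor:extend} concerns extensions to all configurations over $\Z$. If an extension is required only on regular matroids, then~\eqref{eq:dual} is a natural necessary condition, but we have no characterization of the graphs that admit one.

\end{document}
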